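\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\bG}{\mathbf G}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fw}{\mathfrak w}
\newcommand{\m}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Endoscopy correspondences for symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

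\begin{document}

\begin{abstract}
Let $\bG$ be a symplectic or even orthogonal group over a number field. A Fourier coefficient on $\bG$ attached to a partition $[d^c1^*]$ is an automorphic function on a product $H\times G$ of two classical groups, and it defines a correspondence between their representations. For a suitable $d$, we prove that this correspondence changes the Arthur parameter by an explicit summand. This gives the functoriality in Jiang's conjecture on endoscopy correspondences, for every decomposition of an Arthur parameter. Under a regularity hypothesis we also construct non-zero kernels, and show that in a stable range they lift every cusp form non-trivially.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with ring of adeles $\A$, and fix a non-trivial character $\psi$ of $k\backslash\A$. If $V$ carries a non-degenerate symmetric or alternating form, $G(V)$ denotes the identity component of its isometry group. Let $a\geq 2$ and $d=a-1$. Let $E_d$ be the irreducible $\mathfrak{sl}_2$-module of dimension $d$, with its invariant form. For $W$ and $V$ as in Table~\ref{cases}, put
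\[
\V=(W\otimes E_d)\oplus V,\qquad c=\dim W .
\]

\begin{table}[h]
$$\begin{array}{l||c|c|c|c}
\text{case}&A&B&C&D\\ \hline
H=G(W)&\Sp&\SO_{\rm odd}&\SO_{\rm even}&\SO_{\rm even}\\ \hline
G=G(V)&\Sp&\SO_{\rm odd}&\SO_{\rm even}&\Sp\\ \hline
\bG=G(\V)&\Sp&\SO_{\rm even}&\SO_{\rm even}&\Sp\\ \hline
a&\text{even}&\text{even}&\text{even}&\text{odd}
\end{array}$$
\caption{The groups $H\times G\subset\bG$}\label{cases}
\end{table}

Let $S_0$ and $f$ be the neutral and the lowering element of $\mathfrak{sl}_2\subset\g=\mathrm{Lie}\,\bG$. Let $\fu$ be the sum of the positive weight spaces of $S_0$ in $\g$, and $U=\exp\fu$. For $x\in\g$ write $\psi_x(\exp X)=\psi(\frac12\tr xX)$. If $a$ is even then $\omega=\psi_f$ is a character of $U$, which we extend trivially to $H\times G$. If $a$ is odd then $U$ maps onto the Heisenberg group of $W\otimes V$, and we let $\omega$ be the Weil representation of $U\rtimes(H\times G)$ on which $\exp\fu_{\geq2}$ acts by $\psi_f$. An automorphic form $\theta$ on $\bG$ gives a kernel
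\begin{equation}\label{kernel}
\cK(h,g)=\int_{[U]}\theta(uhg)\,\overline{\vartheta(uhg)}\,du .
\end{equation}
Here $[U]=U(k)\backslash U(\A)$, and $\vartheta$ is the character $\omega$, or a theta series of $\omega$.

We view the Satake parameter $\phi(\pi_v)$, in the standard representation of the $L$-group, as an element of the group ring of the unramified characters of $k_v^\times$. Let $\nu=|\cdot|_v$ and
\[
[n]=\nu^{(1-n)/2}+\nu^{(3-n)/2}+\dots+\nu^{(n-1)/2},\qquad [0]=0,\qquad [-n]=-[n].
\]
An automorphic representation has \emph{parameter} $\boxplus_i(\tau_i,n_i)$ if its Satake parameter is $\sum_i\phi(\tau_{i,v})[n_i]$ for almost all $v$.

Let $\tau_i$ be self-dual cuspidal representations of $\GL_{a_i}(\A)$ with $\sum a_i=a$, and let $\zeta$ be the product of their central characters. Let $n_i\geq1$ be odd if $\tau_i$ is orthogonal, and even if $\tau_i$ is symplectic. We consider the parameter
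\begin{equation}\label{param}
\boxplus_i(\tau_i,n_i),\quad\text{with one more summand $(\zeta,1)$ in case $A$.}
\end{equation}
Let $\kappa$ be the discriminant character of $W$ in case $D$, and $\kappa=1$ otherwise.

\begin{theorem}\label{main}
Let $\Theta$ be an irreducible space of smooth automorphic forms on $\bG$ with parameter \eqref{param}. Let $\sigma$ and $\pi$ be irreducible spaces of automorphic forms on $H$ and $G$. Suppose that
\begin{equation}\label{period}
\int_{[H]\times[G]}\cK(h,g)\,\varphi_\sigma(h)\,\overline{\varphi_\pi(g)}\,dh\,dg\qquad(\theta\in\Theta,\ \varphi_\sigma\in\sigma,\ \varphi_\pi\in\pi)
\end{equation}
converges absolutely for all data and is not identically zero. Then, for almost all $v$,
\[
\kappa_v\,\phi(\pi_v)=\zeta_v\,\phi(\sigma_v)+\sum_i\phi(\tau_{i,v})\,[n_i-c].
\]
\end{theorem}

Now let $G$ be quasi-split, let $\Psi=\Psi_1\boxplus\Psi_2$ be a discrete Arthur parameter of $G$ \cite{A}, and let $H$ be the group attached to $\Psi_2$. Then $(H,G)$ is one of the four pairs in Table~\ref{cases}. The Main Conjecture on Endoscopy Correspondences, stated in the introduction of \cite{J}, asks for a family of kernels built from $\Psi_1$ with the following property. If $\sigma$ and $\pi$ are in the discrete spectrum and \eqref{period} is non-zero, then $\sigma$ belongs to the packet of $\Psi_2$ if and only if $\pi$ belongs to the packet of $\Psi$.

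Write $\kappa\Psi_1=\boxplus_i(\tau_i,b_i)$ and put $n_i=b_i+c$. These integers have the parity required above. So does $a$, except possibly in case $B$, where we then append $\tau=1$ with $b=0$. In cases $B$ and $C$ we scale the form on $W$ so that $\bG$ is quasi-split, with discriminant character $\zeta$. If $H$ is orthogonal we multiply $\cK$ by $\kappa\zeta$ composed with the spinor norm of $h$. If $H$ is symplectic then $\zeta=\det\Psi_2$, and the packet of $\Psi_2$ on $H$ has parameter $\zeta\Psi_2$. With these conventions Theorem~\ref{main} gives:

\begin{corollary}\label{jiang}
For every decomposition $\Psi=\Psi_1\boxplus\Psi_2$, the kernels \eqref{kernel} attached to the representations $\Theta$ with $n_i=b_i+c$ have the property conjectured by Jiang.
\end{corollary}

The value $a=1$ occurs only in case $D$. There the kernel is the classical theta kernel, and the assertion is due to Rallis \cite{R}.

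The corollary does not assert that $\Theta$ exists, or that its kernels are non-zero. We prove this under a further hypothesis. Call \eqref{param} \emph{regular} if its cuspidal representations (including $\zeta$ in case $A$) are distinct, and $L^S(\frac12,\tau\times\tau')\neq0$ for all large finite $S$ whenever $\tau$ is an orthogonal and $\tau'$ a symplectic one among them. The second condition is empty if all of them are of the same kind.

\begin{theorem}\label{nonzero}
Assume that $\bG$ is quasi-split, and that \eqref{param} is regular and has the dimension and determinant of a parameter of $\bG$. Let $c_0$ be the dimension of the anisotropic kernel of $W$.
\begin{itemize}
\item[(i)] If $n_i\geq c+c_0$ for all $i$, then there is a square integrable $\Theta$ with parameter \eqref{param} whose kernels are not all zero.
\item[(ii)] If $n_i\geq 2c$ for all $i$, then $\Theta$ can be chosen so that, for every non-zero rapidly decreasing continuous function $\varphi$ on $[H]$, some transform $\int_{[H]}\cK(h,g)\varphi(h)\,dh$ is non-zero.
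\end{itemize}
\end{theorem}

Thus, in the range $b_i\geq c$, every cusp form has a non-zero lift, whether or not it is generic. This is the analogue of the stable range of Howe and Li \cite{L}. We do not treat the unitary and metaplectic variants of the conjecture.

Kernels of this kind were introduced by Ginzburg \cite{G1,G2,G3}, and were described for simple $\Psi_1$ by Jiang \cite{J}. In case $A$ with $\tau$ on $\GL_2$ the unramified correspondence is in \cite{G1}, and for holomorphic forms in \cite{I}. Ginzburg, Jiang and Soudry \cite{GJS} obtained an unramified correspondence for even orthogonal groups. Related modules are computed in the theory of descent \cite{GRS} and of double descent \cite{GS}. Recently Hou \cite{H} determined the local correspondence when $\Theta_v$ is fully induced from a twisted Speh representation, outside finitely many twists. As far as we know, the conjecture was open in general even for simple $\Psi_1$.

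Theorem~\ref{main} follows from a local relation between Hecke operators, Theorem~\ref{local}, which we prove by induction on $\dim W+\dim V$. As in \cite{SW}, such a relation can be checked on a Jacquet module. The two Jacquet modules that we need are computed in the last section. One of them has a filtration like that of Kudla \cite{K}.

\section{Hecke operators and coinvariants}

Except in Sections~\ref{sec:global} and \ref{sec:nonzero}, we work over a $p$-adic field $F$, with $p$ odd, uniformizer $\varpi$ and unramified quadratic character $\eta$. The spaces $W$ and $V$ contain self-dual lattices. Parabolic induction and Jacquet functors are normalized, and other coinvariants are not. We write $\{\chi\}=\chi+\chi^{-1}$.

\subsection{The Hecke algebra}

Let $K_V\subset G(V)$ be the stabilizer of a self-dual lattice. A spherical representation with inducing characters $\chi_i$ has Satake parameter $\sum\{\chi_i\}+\phi^0_V$. Here $\phi_V^0=1$ if $V$ is symplectic, $\phi^0_V=1+\eta$ if $V$ is even orthogonal and not split, and $\phi_V^0=0$ otherwise. For $j\geq1$ let $p_j$ be the ring homomorphism given by $p_j(\chi)=\chi(\varpi)^j$. Let $T_j^V$ be the spherical Hecke operator with eigenvalue $p_j(\phi(\pi))$ on every spherical $\pi$.

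If $V$ is isotropic, write $V=Fv\oplus V'\oplus Fv^*$ compatibly with the lattice. The stabilizer $P_V$ of $Fv$ has unipotent radical $N_V$ and Levi factor $M=\GL_1\times G(V')$. Let $r_V$ and $i_V$ be the Jacquet functor and the induction, and let $z_V$ be the action of $\varpi\in\GL_1$.

\begin{lemma}\label{hecke}
For smooth representations $\Pi$ of $G(V)$ and $\Pi'$ of $M$, the natural map $\Pi^{K_V}\to r_V(\Pi)^{K_V\cap M}$ is injective, and $i_V(\Pi')^{K_V}\cong\Pi'^{K_V\cap M}$. Both maps carry $T_j^V$ to $z_V^j+z_V^{-j}+T_j^{V'}$.
\end{lemma}

See \cite[Lemmas 2.2 and 2.3]{SW}, whose proofs apply to unramified groups. No admissibility is needed: an Iwahori fixed vector in the kernel of the first map is killed by an invertible element of the Iwahori--Hecke algebra.

\subsection{Wave front sets}

Let $S\in\g$ be the derivative of a cocharacter, and let $x\in\g$ have $S$-weight $-2$. Let $\cW_{S,x}(\Pi)$ be the space of $\psi_x$-coinvariants of $\exp(\g^S_{\geq2}+\g^S_1\cap\g^x)$. For $\Pi$ of finite length, let $\WF(\Pi)$ be the closure of the union of the nilpotent orbits in the character expansions of its constituents. We use two results of M\oe glin and Waldspurger \cite[I.11, I.16, I.17, II.1.3]{MW1}.
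\begin{itemize}
\item[(W1)] If $\cW_{S,x}(\Pi)\neq0$ then $x\in\WF(\Pi)$. The converse holds, for every $S$, if the orbit of $x$ is maximal in $\WF(\Pi)$.
\item[(W2)] If $\Pi$ is induced from a representation $\Pi'$ of a Levi factor, along a nilradical $\fn$, then every element of $\WF(\Pi)$ is conjugate into $\WF(\Pi')+\fn$.
\end{itemize}
We say that $\Pi$ has \emph{depth at most $a$} if $x^a=0$, as an endomorphism of $\V$, for all $x\in\WF(\Pi)$.

\subsection{Two general lemmas}

The first is a standard part of the theory of $\ell$-sheaves \cite[\S\S2 and 6]{BZ}.

\begin{lemma}\label{sheaf}
Let a unipotent group $R$ act algebraically on a variety $Y$, and let $\mathcal S$ be an equivariant sheaf on $Y(F)$.
\begin{itemize}
\item[(i)] If $(\mathcal S_y)_{R_y}=0$ for all $y$, then $\Gamma_c(\mathcal S)_R=0$.
\item[(ii)] If $Y(F)=Ry$, then $\Gamma_c(\mathcal S)_R\cong(\mathcal S_y)_{R_y}\otimes|\det_{\fr/\fr_y}|$, equivariantly for automorphisms of the data that fix $y$.
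\end{itemize}
\end{lemma}

The second is root exchange \cite[\S7.1]{GRS}. Let $\mathfrak d=\mathfrak c\oplus\fw_+\oplus\fw_-$ be the Lie algebra of a unipotent subgroup, with $[\mathfrak d,\mathfrak d]\subset\mathfrak c$. Let $x\in\g$ be orthogonal to $\fw_\pm$. Suppose that the form $\tr(x[\cdot,\cdot])$ on $\mathfrak d$ has radical $\mathfrak c$, and that $\fw_\pm$ are isotropic. Put $\fr_\pm=\mathfrak c+\fw_\pm$ and $R_\pm=\exp\fr_\pm$.

\begin{lemma}\label{exchange}
We have $\Pi_{R_-,\psi_x}\cong\Pi_{R_+,\psi_x}\otimes|\det_{\fr_+/\mathfrak c}|^{-1}$, equivariantly for the common normalizer of the pairs $(R_\pm,\psi_x)$.
\end{lemma}

\begin{proof}
By the Stone--von Neumann theorem, the $(\exp\mathfrak c,\psi_x)$-coinvariants are a multiple of $C_c^\infty(\fw_+)$. The two quotients are given by evaluation at $0$ and by integration.
\end{proof}

\section{Our representations}

\subsection{The local kernel}\label{sec:kernel}

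Let $\langle x,y\rangle=\epsilon\langle y,x\rangle$ be the form on $\V$. The Lie algebra $\g$ is spanned by the maps $x\wedge y:z\mapsto\langle y,z\rangle x-\epsilon\langle x,z\rangle y$, and
\begin{equation}\label{char}
\psi_f(\exp(x\wedge y))=\psi(\langle y,fx\rangle).
\end{equation}
Let $e_{a-2},e_{a-4},\dots,e_{2-a}$ be a weight basis of $E_d$ with $fe_i=e_{i-2}$ and $\langle e_i,e_{-i}\rangle=\pm1$. Put $W_i=W\otimes e_i$. For a representation $\Theta$ of $\bG$ we define the $H\times G$-module
\[
\Omega_{W,V}(\Theta)=(\Theta\otimes\omega^\vee)_U .
\]
This is an exact functor of $\Theta$.

In case $D$ we have $\fu_1=W_1\wedge V$, and we use the mixed models of $\omega$ \cite[Ch.~2]{MVW}. If $w\in W$ is isotropic, put $\fu^\flat=\fu_{\geq2}+(w^\perp\otimes e_1)\wedge V$. Then $\omega=\ind_{U^\flat}^U\omega'$, where $\omega'$ is the Weil representation for $(W',V)$. The group $N_W$ acts by conjugation on $U$, and $t\in\GL_1$ acts by conjugation times $|t|^{\dim V/2}$. The same holds for $v\in V$, with $\fu^\flat=\fu_{\geq2}+W_1\wedge v^\perp$ and the factor $\kappa(t)|t|^{c/2}$. If $a$ is even we put $U^\flat=U$ and $\omega'=\psi_f$.

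\subsection{Derivatives}\label{sec:deriv}

Let $\xi_1,\dots,\xi_j$ be a basis of an isotropic subspace of $\V$, and let $X_i$ be the span of the first $i$ vectors. Let $N_j$ be the unipotent radical of the stabilizer of this flag. Put
\[
\V^j=X_j^\perp/X_j,\qquad M_j=G(\V^j)\ltimes N_j,\qquad Z_j=\exp(F\,\xi_j\wedge\xi_j).
\]
The group $Z_j$ is trivial if $\V$ is orthogonal. A vector $y\in\V^j$ defines a character of $N_j$: for $z\in X_i^\perp$, its value on $\exp(\xi_i\wedge z)$ is $\psi(\langle z,\xi_{i+1}\rangle)$ if $i<j$, and $\psi(\langle z,y\rangle)$ if $i=j$. Let $\Theta[\xi_1,\dots,\xi_j;y]$ be the coinvariants. Put $\Theta_1=\Theta$ and $\Theta_j=\Theta[\xi_1,\dots,\xi_{j-1};\xi_j]$. Then $(\Theta_j)_{Z_j}$ is the space of compactly supported sections of an $M_j$-equivariant sheaf on $\V^j$, with stalks $\Theta[\xi_1,\dots,\xi_j;y]$.

The stabilizer of $X_j$ has modular character $\delta_j(t)=|t|^{j(\dim\V-j-\epsilon)}$ on the center $\GL_1$ of $\GL(X_j)$. We define the $\GL_1\times G(\V^j)$-module
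\[
D^j\Theta=\delta_j^{-1/2}\otimes\Theta[\xi_1,\dots,\xi_j;0].
\]
It is the Jacquet module for $\GL_j\times G(\V^j)$, followed by the Whittaker functor of $\GL_j$.

\begin{lemma}\label{depth}
Let $\Theta$ have depth at most $a$.
\begin{itemize}
\item[(i)] If $\V$ is orthogonal, $2j\geq a$ and $\langle y,y\rangle\neq0$, then $\Theta[\xi_1,\dots,\xi_j;y]=0$.
\item[(ii)] If $2j>a$, then $Z_j$ acts trivially on $\Theta_j$.
\item[(iii)] $\Theta_a=\Theta[\xi_1,\dots,\xi_a;0]$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are (W1) for the partitions $[2j+1,1^*]$ and $[2j,1^*]$. Likewise $D^j\Theta=0$ for $j>a$, by (W1) for $[j^2,1^*]$. The stalks at non-zero isotropic vectors are modules $\Theta_{j+1}$. Descending induction gives $\Theta_j=0$ for $j>a$, and (iii) follows.
\end{proof}

\subsection{Types}

Jacquet modules of spherical representations have non-spherical constituents, so the induction needs a larger class.

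A \emph{segment} $(\chi,n)$ is the sequence $\chi\nu^{(1-n)/2},\dots,\chi\nu^{(n-1)/2}$, with $\chi$ unramified. We remember $\chi$ even if $n=0$. A \emph{type} $\m$ is a list of $a=2m+u$ segments $(\chi_i,n_i)$. It consists of $m$ pairs $(\chi_i,n_i),(\chi_i^{-1},n_i)$, where $1\le i\le m$ and $n_i\geq0$, and of $u$ unpaired segments. If $a$ is odd, then $u=1$ and the unpaired segment is $(1,n)$. If $a$ is even, then either $u=0$, or $u=2$ and the unpaired segments are $(1,n)$ and $(\eta,n')$. Here $n$ and $n'$ are odd and positive, except that in case $A$ we allow $n'=-1$.

Let $\V^\circ$ be the space, of the same symmetry as $\V$, of dimension $0$, $n-1$ or $n+n'$ for $u=0,1,2$. It is non-split if it is orthogonal and $u=2$. To the unpaired segments we attach the \emph{strings}
\[
\nu^{(1-n)/2},\dots,\nu^{-1}\qquad\text{and}\qquad\eta\nu^{(1-n')/2},\dots,\eta\nu^{-1}.
\]
In case $A$ the second string ends with $\eta$ instead, so that it has $(n'+1)/2$ terms.

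A \emph{word} of a representation is a character in its Jacquet module for the Borel subgroup, written as a sequence of characters of $\GL_1$. A \emph{core} is an irreducible constituent $\Theta^\circ$ of an unramified principal series of $G(\V^\circ)$, of depth at most $u$, all of whose words are shuffles of the strings. An irreducible $\Theta$ has \emph{type $\m$} if it is a subquotient of an induced representation
\begin{equation}\label{induced}
\chi_1({\det}_{n_1})\times\dots\times\chi_m({\det}_{n_m})\rtimes\Theta^\circ
\end{equation}
with $\Theta^\circ$ a core. For split $\SO(\V)$ either class of parabolic subgroups is allowed. By (W2), $\Theta$ has depth at most $2m+u=a$.

Summing or multiplying over all $a$ segments, put
\[
\mu_i=\chi_i\nu^{(1-n_i)/2},\qquad\zeta=\prod\chi_i,\qquad N=\sum n_i,\qquad\m^{(c)}=\sum\chi_i[n_i-c].
\]
Then $\zeta^2=1$. We have $N=\dim\V$, except that $N=\dim\V+1$ in case $D$. Moreover
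\begin{equation}\label{det}
\textstyle\prod\mu_i=\zeta\nu^{(a-N)/2}.
\end{equation}

For a set $I$ of indices, let $\m_I$ be obtained by deleting, for each $i\in I$, the first term of the $i$th segment and the last term of its partner. An unpaired segment is its own partner. This replaces $\mu_i$ by $\nu\mu_i$ for $i\in I$, and preserves $\zeta$ and the other $\mu_i$. We have
\[
(\nu^{1/2}-\nu^{-1/2})\,\m^{(c)}=\sum\big(\mu_i^{-1}\nu^{(1-c)/2}-\mu_i\nu^{(c-1)/2}\big),
\]
and $\nu^{1/2}-\nu^{-1/2}$ is not a zero divisor. Hence
\begin{equation}\label{shift}
\m_I^{(c)}=\m^{(c)}-\sum_{i\in I}\{\mu_i\nu^{c/2}\},\qquad
\m_I^{(c-2)}=\m^{(c)}+\sum_{i\notin I}\{\mu_i\nu^{c/2-1}\}.
\end{equation}

\begin{lemma}\label{deriv}
If $\Theta$ has type $\m$, then $D^j\Theta$ has a finite filtration with quotients $\prod_{i\in I}\mu_i\otimes\Theta'$, where $|I|=j$ and $\Theta'$ has type $\m_I$.
\end{lemma}

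\begin{proof}
Let $\rho\otimes\Theta'^\circ$ be a constituent of a Jacquet module of the core, with $\rho$ on a general linear group. A word of $\rho$ followed by a word of $\Theta'^\circ$ is a word of $\Theta^\circ$. So $\rho$ is supported on initial pieces of the strings, and the words of $\Theta'^\circ$ are shuffles of what remains. If $\cW_{S,x}(\Theta'^\circ)\neq0$, then $\cW_{S+S',x}(\Theta^\circ)\neq0$ for a large regular $S'$ in the general linear factor. Thus $\Theta'^\circ$ has depth at most $u$, and it is a core.

If $\rho$ is generic, it embeds in the principal series with non-increasing exponents \cite{JS}, so it has a word with non-increasing exponents. Therefore it uses at most one term of each string.

Now apply the geometric lemma to \eqref{induced}. A constituent of the Jacquet module has its $\GL_j$-part inside a product of some $\rho$ as above and of characters, whose words are initial pieces of the $2m$ paired segments. The other part is a subquotient of the representation \eqref{induced} for the shortened segments. Such a product has a generic constituent only if every factor is generic. So each segment contributes at most its first term.
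\end{proof}

\subsection{Spherical representations}

\begin{lemma}\label{spherical}
Let $\m$ be a type whose lengths are positive. A spherical $\Theta$ with Satake parameter $\m^{(0)}$, or $\m^{(0)}+\zeta$ in case $A$, has type $\m$.
\end{lemma}

\begin{proof}
It suffices to show that the spherical representation $\Theta^\circ$ attached to the unpaired segments is a core. For $u\leq1$ it is trivial. Let $u=2$.

The trivial representation has the first string as its only word. There is also a spherical representation whose only word is the second string. In the orthogonal case it is $\eta$ composed with the spinor norm. In case $A$ it is a spherical constituent of the Weil representation of the unramified anisotropic plane, whose Jacquet module for the Borel subgroup is one-dimensional. Now $\Theta^\circ$ is a subquotient of $\chi(\det)\rtimes\Pi$ for each of these two representations $\Pi$, where the word of $\chi(\det)$ is the other string. The strings lie in different cosets of $\nu^{\mathbb Z}$, each stable under inversion. So every word of $\Theta^\circ$ is a shuffle of the strings. As in Lemma~\ref{deriv}, this gives $D^3\Theta^\circ=0$.

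By (W2) for $\Pi=1$ we have $x^3=0$ on $\WF(\Theta^\circ)$. Suppose that $x$ lies in a maximal orbit and $x^2\neq0$. In case $A$, $x$ has a dual pair of isotropic Jordan blocks of size $3$. Taking $S$ large on one of them in (W1) gives $D^3\Theta^\circ\neq0$, a contradiction.

In the orthogonal case take $S$ neutral, and $\xi$ of weight $2$ with $x\xi$ anisotropic. The algebra $\g^S_{\geq2}$ contains $\xi\wedge z$ for all $z$ of weight $\geq0$. So (W1) gives $\Theta^\circ[\xi;y]\neq0$ for some $y$ which differs from $x\xi$ by terms of positive weight. This $y$ is anisotropic. On the other hand, by the unramified theta correspondence (\cite{R}, \cite[Ch.~5]{MVW}), $\Theta^\circ$ is a lift of the trivial representation of $\Sp(Y)$, where $\dim Y=n'-1$. In the mixed model, the $[\xi;y]$-coinvariants of the Weil representation are the sections of a sheaf on $Y\setminus\{0\}$. The transvections along a point of $Y$ act on its stalk by a character which is non-trivial, because $\langle y,y\rangle\neq0$. So there are no $\Sp(Y)$-coinvariants, a contradiction.
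\end{proof}

\section{The proof}

\begin{theorem}\label{local}
Let $\Theta$ have type $\m$. For every $j\geq1$ the operator
\[
\mathcal T_j=p_j(\kappa)\,T_j^V-p_j(\zeta)\,T_j^W-p_j(\m^{(c)})
\]
is nilpotent on $\Omega_{W,V}(\Theta)^{K_W\times K_V}$.
\end{theorem}

We write $\Omega=\Omega_{W,V}(\Theta)$.

\subsection{The base cases}

If $W=0$ then $\Omega=\Theta$. If $\Theta$ is spherical, its parameter is $\m^{(0)}+\zeta\phi_W^0$ by \eqref{induced}. So $\mathcal T_j=0$.

Assume that $W\neq0$, that $W$ and $V$ are anisotropic, and that $\Omega\neq0$. We must show
\begin{equation}\label{base}
\kappa\phi_V^0=\zeta\phi_W^0+\m^{(c)}.
\end{equation}
By (W1) and (W2) there is an isotropic flag $0=Y_0\subset\dots\subset Y_m$ such that
\[
\dim Y_i/Y_{i-1}=n_i,\qquad fY_i\subset Y_{i-1},\qquad f^u=0\ \text{ on }\ Y_m^\perp/Y_m\cong\V^\circ .
\]
This holds for every ordering of the pairs. An isotropic subspace of $\ker f=W_{2-a}\oplus V$ has dimension at most $c$. Hence $n_i\leq c$ for $i\leq m$. Also $\dim\V^\circ\leq\dim\ker f^l$ whenever $f^l=0$ on $\V^\circ$. There are four possibilities.

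\emph{Case $B$.} Here $c=\dim V=1$ and $N=a$. If $u=2$ then $\dim\V^\circ\leq3$, so $n=n'=1$. Hence all lengths are $1$, and both sides of \eqref{base} vanish.

\emph{Case $C$ with $c=\dim V=2$.} The discriminant of $\V$ is trivial, so $u=0$ and $\zeta=1$. Since $N=2a$, all lengths are $2$. Both sides are $1+\eta$.

\emph{Case $C$ with $c=2$ and $V=0$.} Now $u=2$ and $\dim\V^\circ\leq4$. A non-zero element of square zero in an orthogonal Lie algebra has an isotropic image of dimension at least $2$. As $\V^\circ$ is not split, $f=0$ on $\V^\circ$. Thus $\dim\V^\circ=2$ and $n=n'=1$. Since $N=2a-2$, the other lengths are $2$. So $\m^{(2)}=-1-\eta$, and both sides vanish.

\emph{Case $D$ with $c=2$ and $V=0$.} Here $\dim\V=4m$ and $\dim\V^\circ\leq2$. Suppose that $\dim\V^\circ=2$. We may order the lengths as $2,\dots,2,1$. Then $Y_{m-1}=\ker f^{m-1}$, so $Y_{m-1}^\perp/Y_{m-1}=W_1\oplus W_{-1}$, and $Y_m$ is given by a vector $w\otimes e_{-1}$. If $w'\perp w$, then $w'\otimes e_1\in Y_m^\perp$. Applying $f$ we get $w'\otimes e_{-1}\in Y_m$. So $w$ is isotropic, which is impossible. Hence $n=1$ and the other lengths are $2$. So $\m^{(2)}=-1$, and both sides are $\eta$.

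\subsection{The general case}

The next two propositions are proved in Section~\ref{sec:jacquet}.

\begin{proposition}\label{Wside}
Let $W$ be isotropic. As a $\GL_1\times G(W')\times G$-module, $r_W(\Omega)$ has a finite filtration whose quotients are of the following two kinds, with $\Theta'$ of type $\m_I$.
\begin{enumerate}
\item $i_V\big(\ind_{\Delta\GL_1}^{\GL_1\times\GL_1}(\zeta\kappa)\otimes\Omega_{W',V'}(\Theta')\big)$, where $I$ consists of all indices.
\item $\zeta\mu_i^{-1}\nu^{1-c/2}\otimes\Omega_{W',V}(\Theta')$, where $I$ consists of all indices except $i$.
\end{enumerate}
The first kind occurs only if $V$ is isotropic. If $V$ is a split quadratic plane, either of its isotropic lines may define $i_V$.
\end{proposition}

\begin{proposition}\label{Vside}
Let $W\neq0$ be anisotropic and let $V$ be isotropic. Then
\[
r_V(\Omega)\cong\kappa\nu^{c/2}\otimes\Omega_{W,V'}(D^1\Theta).
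\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{local}]
We use induction on $\dim W+\dim V$. Let $W$ be isotropic. By Lemma~\ref{hecke} it is enough to prove nilpotency on each quotient in Proposition~\ref{Wside}, with $T_j^W$ replaced by $z_W^j+z_W^{-j}+T_j^{W'}$.

On (1) we can likewise replace $T_j^V$. There $z_Wz_V=\zeta\kappa(\varpi)=\pm1$, so the terms containing $z_W$ and $z_V$ cancel. On (2) we have $p_j(\zeta)(z_W^j+z_W^{-j})=p_j(\{\mu_i\nu^{c/2-1}\})$. In both cases the second formula of \eqref{shift} shows that $\mathcal T_j$ becomes the operator $\mathcal T_j$ of the smaller pair and of the type $\m_I$.

If $W\neq0$ is anisotropic and $V$ is isotropic, we use Proposition~\ref{Vside}. By Lemma~\ref{deriv}, $r_V(\Omega)$ is filtered by modules $\kappa\mu_i\nu^{c/2}\otimes\Omega_{W,V'}(\Theta')$ with $\Theta'$ of type $\m_{\{i\}}$. We conclude in the same way, by the first formula of \eqref{shift}.
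\end{proof}

\subsection{The global statement}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix data for which \eqref{period} is non-zero, and let $v$ be an odd place where all of them are unramified. Each character $\chi$ in $\phi(\tau_{i,v})$ gives a segment $(\chi,n_i)$, and there are $a$ segments in all. They can be grouped in inverse pairs, apart from segments with $\chi^2=1$ that come from orthogonal $\tau_i$. These have odd length. For two of them with the same $\chi$, and every $c$,
\[
\chi[n-c]+\chi[n'-c]=\{\chi\nu^{(n-n')/4}\}\,\big[\tfrac{n+n'}2-c\big].
\]
So they can be replaced by a pair. At most one segment remains for each of $1$ and $\eta$. If $a$ is odd then exactly one remains, and it belongs to $1$ because the determinant is trivial. We obtain a type $\m$ with $\prod\chi_i=\zeta_v$ and $\m^{(c)}=\sum\phi(\tau_{i,v})[n_i-c]$. By Lemma~\ref{spherical}, $\Theta_v$ has type $\m$.

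As a function of the $v$-components of $\theta$ and $\vartheta$, the period is a non-zero functional on $\Omega_{W,V}(\Theta_v)^{K_W\times K_V}$. Since Satake parameters are self-dual, it is an eigenfunctional of $T_j^W$ and $T_j^V$ with eigenvalues $p_j(\phi(\sigma_v))$ and $p_j(\phi(\pi_v))$. By Theorem~\ref{local}, every $p_j$ vanishes on $\kappa_v\phi(\pi_v)-\zeta_v\phi(\sigma_v)-\m^{(c)}$. Hence this element is zero.
\end{proof}

\section{Non-vanishing}\label{sec:nonzero}

We return to the number field $k$. Call $\Theta$ \emph{$\ell$-generic} if there is a parabolic subgroup $Q$, with Levi factor $\GL_a^\ell\times\bG'$, such that the constant term along $Q$ followed by the Whittaker coefficient of $\GL_a^\ell$ is non-zero on $\Theta$. Theorem~\ref{nonzero} follows from the two propositions of this section, with $\ell=(c+c_0)/2$ for (i) and $\ell=c$ for (ii).

\subsection{Residual representations}

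\begin{proposition}
Under the assumptions of Theorem~\ref{nonzero}, let $2\ell\leq n_i$ for all $i$. Then there is a square integrable $\ell$-generic $\Theta$ with parameter \eqref{param}.
\end{proposition}

\begin{proof}
We use the general theory of Eisenstein series \cite{MW3}. By descent \cite{GRS}, the sum of the orthogonal cuspidal representations in \eqref{param} is the parameter of a generic cuspidal representation $\pi_0$ of a quasi-split group, possibly trivial, in the Witt tower of $\bG$. Consider the Eisenstein series induced from
\[
\bigotimes_{i,x}\tau_i|\det|^{\lambda_{i,x}}\otimes\pi_0,\qquad x=\tfrac{n_i-1}2,\tfrac{n_i-3}2,\dots,\quad x>0 .
\]
Order the factors so that the point $\lambda^0$, given by $\lambda_{i,x}=x$, is dominant. Call the roots $\lambda_{i,x}-\lambda_{i,x-1}$, and the roots $\lambda_{i,x}$ with $x\leq1$, \emph{singular}. They form a basis, and $\lambda^0$ is a strictly positive combination of them.

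The rank one intertwining operator of a positive root has at most a simple pole at $\lambda^0$, and it is holomorphic there unless the root is singular. Indeed, in $\mathrm{Re}\,s\geq0$, the operator for $\tau|\det|^s\otimes\tau'$ has a pole only at $s=1$ and only if $\tau\cong\tau'$ \cite{MW2}. The operator for $\tau|\det|^s\otimes\pi_0$ has poles at most at $s=\frac12$ and $s=1$ \cite{JLZ}. Let $\Res$ denote multiplication by the equations of the singular hyperplanes through $\lambda^0$, followed by evaluation at $\lambda^0$. Then $\Res M(w)=0$ unless $w$ inverts every singular root.

We claim the converse. Let $w_0$ invert exactly the positive roots that do not vanish at $\lambda^0$. The unramified part of $M(w_0)$ is a product of ratios $L^S(s)/L^S(s+1)$, with numerators
\[
L^S(\lambda_{i,x}\pm\lambda_{j,y},\tau_i\times\tau_j),\qquad L^S(\lambda_{i,x},\tau_i\times\pi_0),\qquad L^S(2\lambda_{i,x},\tau_i,\wedge^2).
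\]
Each singular root contributes one simple pole. All other factors are finite and non-zero, since they are either values at $s\geq1$ or the central values in the definition of regularity. The local operators at $S$ have no zeros, as one sees on sections supported in the big cell. Hence $\Res M(w_0)\neq0$. The operator of the longest element differs from $M(w_0)$ by a factor that is unitary at $\lambda^0$. If $w$ inverts every singular root, it is also $M(w)$ followed by a holomorphic operator. This proves the claim.

For these $w$, the exponent $w\lambda^0$ is a strictly negative combination of the simple roots. By the criterion of Langlands the residues are square integrable. They generate a sum of irreducible representations with parameter \eqref{param}.

The constant term along $Q$ is a sum of residues of Eisenstein series $E^Q(M(w)\,\cdot)$ on its Levi factor. Their cuspidal supports on $\GL_a^\ell$ are distinct, so Hecke operators separate them. Take the term in which the $j$th factor $\GL_a$ has support $\tau_i|\det|^{j-(n_i+1)/2}$, one for each $i$. It exists because $2\ell\leq n_i$. It is non-zero by the claim, applied to $w$ followed by the longest element for $\bG'$.

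On each $\GL_a$ this term is an Eisenstein series induced from distinct $\tau_i|\det|^{s_i}$ with non-increasing real $s_i$, at a point of holomorphy. Its Whittaker coefficient is the product of $\prod_{i<j}L^S(1+s_i-s_j,\tau_i\times\tau_j)^{-1}\neq0$ and of local Jacquet integrals. The local exponents of $\tau_i$ lie in $(-\frac12,\frac12)$, and essentially square integrable representations whose exponents differ by less than $1$ commute. So the local induced representations are standard modules. On these the Jacquet integral defines an injective map to Whittaker functions \cite{JS}. Hence the Whittaker coefficient is non-zero, and some irreducible summand is $\ell$-generic.
\end{proof}

\subsection{A Fourier coefficient of the kernel}

\begin{proposition}
Let $L\subset W$ be isotropic, let $\ell=c-\dim L$, and let $\Theta$ be $\ell$-generic. Then its kernels are not all zero. If $L=0$, then $\Theta$ has the property in Theorem~\ref{nonzero}\textup{(ii)}.
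\end{proposition}

\begin{proof}
\emph{Step 1: a nilpotent element.} Write $W=L\oplus W^\circ\oplus L^*$. Let $e'_j$ be a weight basis of $E_{a+1}$ as in Section~\ref{sec:kernel}, with $\langle e'_a,e'_{-a}\rangle=\langle e_{a-2},e_{2-a}\rangle=\beta$. Put
\[
V^\sharp=(L\otimes e'_a)\oplus(W^\circ\otimes E_{a+1})\oplus(L^*\otimes e'_{-a}).
\]
It has weight spaces $V_j$, and $V_a=L^\perp\otimes e'_a$. Let $f'$ be the lowering operator of $W^\circ\otimes E_{a+1}$, extended by zero. A map $\gamma:L^\perp\to W$ defines $\tilde\gamma\in W_{a-2}\wedge V_{-a}$ by $\tilde\gamma(x\otimes e'_a)=\gamma x\otimes e_{a-2}$. Put $f_\gamma=f+f'+\tilde\gamma$. Then
\[
\langle x\otimes e'_a,\ f_\gamma^a(y\otimes e'_a)\rangle=\beta\big(\langle x,y\rangle-\langle\gamma x,\gamma y\rangle\big).
\]
So $f_\iota^a=0$ for the inclusion $\iota$. Moreover $f_\iota^{a-1}$ is injective on $V_a$. Thus $X=\sum_jf_\iota^jV_a$ is isotropic of dimension $a\ell$, in the space $(W\otimes E_d)\oplus V^\sharp$ of dimension $2a\ell$. On this space $f_\iota$ has Jordan type $[a^{2\ell}]$. The Witt index of $\V$ is at least $a\ell$, so Witt's theorem gives $V=V^\sharp\oplus V''$. Using an isometry of $V$, we may assume that $X$ is $\bG(k)$-conjugate to the largest isotropic space in the flag of $Q$.

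Let $Z\in\g(V)$ act by $j$ on $V_j$. On $V''$ let it act by $0$ if $a$ is even, and by $\pm\frac14$ on two complementary Lagrangians if $a$ is odd. Put $S_t=S_0+tZ$. Let $\cW_\gamma(\theta)$ be the Fourier coefficient of $\theta$ for $(\exp\g^{S_1}_{>1},\psi_{f_\gamma})$. Note that $S_1$ has no weight $1$ on $\g$.

\emph{Step 2: $\cW_\iota\neq0$.} We use the following result of \cite{GGKPS}, which extends \cite[Theorem C]{GGS}. Let $S$ and $S'$ be commuting rational semisimple elements for which $x$ has weight $-2$, and suppose that $\g^x\cap\g^S_{\geq1}\subset\g^{S'-S}_{\geq0}$. If the Fourier coefficient for $(S,x)$ vanishes on $\Theta$, then so does the one for $(S',x)$.

By the graded Jacobson--Morozov theorem, $S_1$ is the sum of three commuting elements: a neutral element for $f_\iota$, the restriction of $Z$ to $V''$, and an element $Z'$ of the centralizer of $f_\iota$ which is zero on $V''$. Comparing top weights, $Z'$ is $1$ on $X$ and $-1$ on a dual space $X^*$. It follows that $\g^{f_\iota}\cap\g^{S_1}_{\geq1}\subset X\wedge(X+V'')$. Let $S'-S_1$ act by large and widely spaced positive scalars on the $\ell$ Jordan blocks of $X$, and by zero on $V''$. The coefficient for $(S',f_\iota)$ is then the one that defines $\ell$-genericity. Hence $\cW_\iota\neq0$.

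\emph{Step 3: root exchange.} We deform the grading as in \cite{GGS}. For $0<t<t_0=(a-1)/a$ put
\[
\fr_t=\g^{S_t}_{>1}+\g(V)^Z_{>1}.
\]
Then $\psi_{f+f'}$ is a character of $\exp\fr_t$. Indeed, $f$ has $S_t$-weight $-2$ and commutes with $\g(V)$, while $f'\in\g(V)$ has $S_t$-weight $-2t>-2$ and $Z$-weight $-2$. Let $\cF_t$ be the corresponding Fourier coefficient.

Let $\Lambda$ be either evaluation at $h=1$, or integration over $[H]$ against $\varphi$. Assume that $\Lambda$ kills $\cK(\cdot,g)$ for all kernels and all $g$. We claim that, for all but finitely many $t$,
\begin{equation}\label{vanish}
\Lambda\big(h\mapsto\cF_t(h\theta)\big)=0\qquad\text{for all }\theta\in\Theta .
\end{equation}
By continuity it suffices to check this on a dense set of $\theta$.

For small $t$ we have $\fr_t=\fu^++\g(V)^Z_{>1}$, where $\fu^+=\fu_{\geq2}+W_1\wedge V_{>0}$. Here $V_{>0}$ is the sum of the positive eigenspaces of $Z$ in $V$. If $a$ is even then $\fu^+=\fu$, and \eqref{vanish} is clear. If $a$ is odd, realize $\omega$ as $\ind_{U^+}^U\psi_f$ and unfold the theta series of a vector $\Phi$. For $g\in\exp\g(V)^Z_{>1}$, this shows that $\cK(h,g)$ is the $(U^+,\psi_f)$-coefficient of $hg\int\overline{\Phi(y)}\,y\theta\,dy$. The integral is over the adelic points of $\exp(W_1\wedge V_{<0})$. These vectors are dense, so \eqref{vanish} holds again.

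The algebra $\fr_t$ changes only when $i+tj=1$ for some summand $W_i\wedge V_j$. Then $j\neq0$, since $i\equiv j\pmod 2$. The form $\tr(f[\cdot,\cdot])$ pairs this summand perfectly with $W_{2-i}\wedge V_{-j}$, unless $i=2-a$. The exception requires $t\geq t_0$. So we are in the situation of Lemma~\ref{exchange}, with $\fw_\pm$ the sum of the summands with $\pm j>0$. These spaces are stable under $H$. Fourier expansion along $\fw_-$ relates the coefficients $\cF_\pm$ just after and just before $t$:
\[
\cF_+(\theta)=\int_{\fw_+(\A)}\cF_-(e^x\theta)\,dx .
\]
Take $\theta=\int_{\fw_-(\A)}\Phi(y)e^y\theta_0\,dy$, with $\Phi$ a Schwartz function. Then $\cF_-(he^x\theta)=\widehat\Phi(x)\cF_-(he^x\theta_0)$. So the integral converges absolutely, and for all $h$
\[
\cF_+(h\theta)=\cF_-(h\theta'),\qquad\theta'=\int_{\fw_+(\A)}\widehat\Phi(x)e^x\theta_0\,dx .
\]
Such $\theta$ are dense. This proves \eqref{vanish}.

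\emph{Step 4: conclusion.} We have $i+t_0j=(i+j)-j/a$, where $i+j$ is even, $|i|\leq a-2$ and $|j|\leq a$. Hence, for $t$ slightly smaller than $t_0$,
\[
\g^{S_1}_{>1}=\fr_t\oplus\mathfrak a,\qquad\mathfrak a=W_{2-a}\wedge V_a .
\]
Fourier expansion along $\mathfrak a$ gives $\cF_t=\sum_\gamma\cW_\gamma$, summed over all rational $\gamma$. If all kernels vanish, then $\cF_t=0$ by \eqref{vanish}. So $\cW_\iota=0$, contrary to Step 2.

Finally let $L=0$, and suppose that all transforms of $\varphi$ vanish. Replacing $\theta$ by $\int_{\mathfrak a(\A)}\Phi(x)e^x\theta\,dx$ multiplies $\cW_\gamma(h\theta)$ by $\widehat\Phi(h^{-1}\gamma)$. Let $\widehat\Phi$ be supported in a small neighborhood of the identity in $\mathrm{End}(W)(\A)$. If $\widehat\Phi(h^{-1}\gamma)\neq0$, then the $H$-invariants $\gamma^*\gamma$ and $\det\gamma$ are rational and close to $1$. So $\gamma\in H(k)$, and \eqref{vanish} unfolds to
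\[
\int_{H(\A)}\widehat\Phi(h^{-1})\,\cW_\iota(h\theta)\,\varphi(h)\,dh=0 .
\]
Shrinking the support gives $\cW_\iota(\theta)\varphi(1)=0$ for all $\theta$. So $\varphi(1)=0$. The same applies to every right translate of $\varphi$, hence $\varphi=0$.
\end{proof}

\section{Two Jacquet modules}\label{sec:jacquet}

It remains to prove Propositions~\ref{Wside} and \ref{Vside}. Weights are taken with respect to $S_0$. For a non-zero $w\in W$ we put $\xi_j=w\otimes e_{a-2j}$ for $1\leq j\leq d$, so that $f\xi_j=\xi_{j+1}$ and $f\xi_d=0$. When $X_j$ is isotropic we choose homogeneous dual vectors $\xi_j^*$, and regard $\V^j$ as a graded subspace of $\V$.

\subsection{Proof of Proposition~\ref{Wside}}

Let $W=Fw\oplus W'\oplus Fw^*$, with $\xi_j^*\in w^*\otimes E_d$. Put $R=U^\flat N_W$ and $R_j=R\cap M_j$. Let $N_W$ act trivially on $\omega'$, and put
\[
J_j=(\Theta_j\otimes\omega'^\vee)_{R_j}.
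\]
These are $\GL_1\times G(W')\times G$-modules. We have $R_1=R$. By Section~\ref{sec:kernel}, $\Omega_{N_W}$ is $J_1$, twisted by $|t|^{-\dim V/2}$ in case $D$.

\begin{lemma}\label{step}
For $j<d$ we have $J_j\cong J_{j+1}\otimes|\det_{\fr_j/\fr_{j+1}}|$.
\end{lemma}

\begin{proof}
First, $\Theta_j$ may be replaced by $(\Theta_j)_{Z_j}$ in $J_j$. If $2j<a$, then $Z_j\subset U^\flat$ and $\psi_f$ is trivial on it. If $2j>a$, use Lemma~\ref{depth}(ii). If $2j=a$ and $Z_j\neq1$, we are in case $A$. The center of $N_W$ is generated by a combination, with non-zero coefficients, of the $\xi_i\wedge\xi_{a-i}$ for $i\leq j$. So it acts on $\Theta_j$ as $Z_j$ does.

The normal subgroup $U^\flat\cap N_j$ of $R_j$ acts on $\omega'$ by $\psi_f$. By \eqref{char}, this is the character of Section~\ref{sec:deriv} for $y=\xi_{j+1}$. The image of this subgroup in $N_j/N_{j-1}Z_j\cong\V^j$ is $\V^j_{>2j-a}$. Its coinvariants therefore restrict the sheaf to
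\[
\Sigma_j=\xi_{j+1}+\V^j_{\geq a-2j}.
\]
If $\V$ is orthogonal, $\Sigma_j$ contains anisotropic vectors only when $2j\geq a$. Their stalks vanish by Lemma~\ref{depth}(i). The group $\exp(\xi_{j+1}^*\wedge\V^j_{\geq a-2j})$ has weights $\geq2$, so it lies in $R_j$. It acts transitively on the isotropic vectors of $\Sigma_j$. The stabilizer of $\xi_{j+1}$ in $R_j$ is $R_{j+1}$, and the stalk is $\Theta_{j+1}$. Now apply Lemma~\ref{sheaf}(ii).
\end{proof}

We collect the characters. Let $\fn$ be the nilradical of the stabilizer of $X_d$, and $\bar\fn$ its opposite. Then $\fr_1/\fr_d\cong\bar\fn_{\geq2}$, and the twist in case $D$ is $|\det_{\bar\fn_1}|^{1/2}$. Since $\GL_1$ commutes with $\mathfrak{sl}_2$,
\[
|{\det}_{\bar\fn_{\geq2}}|\,|{\det}_{\bar\fn_1}|^{1/2}=\delta_d^{-1/2}\,|{\det}_{\fn^f}|^{1/2}.
\]
Put $\V'=\V^d=(W'\otimes E_d)\oplus V$. The element $t\in\GL_1$ acts by $t$ on $X_d\wedge\V'$, where $f$ has $d(c-2)+\dim V$ Jordan blocks. It acts by $t^2$ on $X_d\wedge X_d$. There the number of blocks is $a/2$ in case $A$, $(a-2)/2$ in cases $B$ and $C$, and $(a-1)/2$ in case $D$. The modular character of $P_W$ is $|t|^c$ in case $A$, and $|t|^{c-2}$ otherwise. In all four cases we find
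\begin{equation}\label{reduced}
r_W(\Omega)\cong J_d\otimes\delta_d^{-1/2}\nu^{(N-a-c+2)/2}.
\end{equation}

Next we compute $J_d$. Let $U'$ be the group $U$ for the pair $(W',V)$. Then $R_d=(R\cap N_d)\rtimes U'$. The group $Z_d$ is treated as in Lemma~\ref{step}. The image of $R\cap N_d$ in $\V'$ is $W'_{a-2}$, and it comes from $N_W$. Hence $J_d$ is the space of $U'$-coinvariants of the sections over $(W'_{a-2})^\perp$ of the sheaf with stalks
\[
\Theta[\xi_1,\dots,\xi_d;y]\otimes\omega'^\vee .
\]
The anisotropic stalks vanish by Lemma~\ref{depth}(i). Let $y\neq0$ be isotropic, with component of lowest weight $y_l$. By Lemma~\ref{depth}(iii), $\exp(y\wedge y^\perp)$ acts trivially on the first factor of the stalk. If $fy_l\neq0$, choose $z\in\V'_{2-l}$ with $\langle z,fy_l\rangle\neq0$. Then $z\perp y$ and $y\wedge z\in\fu'_{\geq2}$. By \eqref{char}, $\psi_f$ is non-trivial on $\exp(F\,y\wedge z)$. So these $y$ contribute nothing, by Lemma~\ref{sheaf}(i). If $fy_l=0$, then $y_l\in V$, since $y\perp W'_{a-2}$. There remain $y=0$ and the sets $v+\V'_{>0}$, with $v\in V$ non-zero and isotropic.

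The point $y=0$ gives the quotient $\nu^{(N-a-c+2)/2}\otimes\Omega_{W',V}(D^d\Theta)$ of $r_W(\Omega)$. By Lemma~\ref{deriv} and \eqref{det}, it is filtered by modules of the second kind.

Each set $v+\V'_{>0}$ is one $U'$-orbit. The vectors $v$ form one $G$-orbit, or two if $V$ is a split quadratic plane. The stabilizer of $v$ in $\GL_1\times G$ consists of the pairs $(t,g)$ with $gv=tv$. It is $\Delta\GL_1\cdot G(V')N_V$, and $\Delta\GL_1$ is the center of $\GL(X_d+Fv)$. So the contribution is compactly induced from this group, from the $U'$-coinvariants over $v+\V'_{>0}$.

The stabilizer of $v$ in $U'$ is the product of $\exp(v\wedge\V'_{>0})$ and the group $U$ for $(W',V')$. By Lemmas~\ref{sheaf}(ii) and \ref{depth}(iii), these coinvariants are
\[
\Omega_{W',V'}(D^a\Theta)\otimes\delta_a^{1/2}\,\kappa\,\nu^{-(c-2)(d-1)/2},
\]
with $N_V$ acting trivially. To see the last two factors, note that the orbit has tangent space $v^*\wedge\V'_{>0}$, which gives $\nu^{-\dim\V'_{>0}}$. This dimension is $(c-2)(d-1)/2$ if $a$ is even. In case $D$ it is $(c-2)d/2$, and the coinvariants of $\omega'^\vee$ for $v\wedge W'_1$ give the further factor $\kappa\nu^{(c-2)/2}$.

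Finally, we filter $D^a\Theta$ by Lemma~\ref{deriv}, include the twist in \eqref{reduced}, and normalize the induction from $P_V$. By \eqref{det}, $\Delta\GL_1$ then acts by $\zeta\kappa\nu^{s/2}$, where
\[
s=(a-N)+(N-a-c+2)+(\dim\V-2d-1-\epsilon)-(c-2)(d-1)-(\dim V-1-\epsilon).
\]
The third term comes from $\delta_a/\delta_d$, and the last from $P_V$. Since $\dim\V=dc+\dim V$, we get $s=0$. This gives the modules of the first kind. \qed

\subsection{Proof of Proposition~\ref{Vside}}

Now let $\V'=(W\otimes E_d)\oplus V'$, and let $U'$ and $\omega'$ belong to the pair $(W,V')$. For $0\leq l\leq d-1$ with $l\equiv a\pmod2$, put
\[
\fr^{(l)}=\fu'_{\geq2}+\fn_V+v\wedge W_{\geq2-l}+v^*\wedge W_{>l},\qquad
J^{(l)}=\big(\Theta_{\exp\fr^{(l)},\psi_f}\otimes\omega'^\vee\big)_{U'} .
\]
If $a$ is even then $\Omega_{N_V}=J^{(0)}$. In case $D$, $\Omega_{N_V}=J^{(1)}\otimes\kappa\nu^{-c/2}$ by Section~\ref{sec:kernel}.

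Let $l+2\leq d-1$, and give $v$ and $v^*$ the weights $\pm(l+1)$. Then $\fw_+=v\wedge W_{-l}$ and $\fw_-=v^*\wedge W_{l+2}$ have weight $1$, and $f$ pairs them perfectly. The algebra $\fr^{(l)}\cap\fr^{(l+2)}$ lies between $\g_{\geq2}$ and $\g_{\geq2}+\fn_V$, and $\fn_V$ commutes with $f$. So Lemma~\ref{exchange} gives $J^{(l)}\cong J^{(l+2)}\otimes\nu^{-c}$. Altogether
\[
\Omega_{N_V}\cong J^{(d-1)}\otimes\kappa\nu^{-c(d-1)/2}.
\]
The algebra $\fr^{(d-1)}$ is the sum of $\fu'_{\geq2}$, $Fv\wedge v$ and $v\wedge W_{a-2}^\perp$, with the complement taken in $\V'$. So $J^{(d-1)}$ is the space of sections of a sheaf on $W_{a-2}$ with stalks $(\Theta[v;y]\otimes\omega'^\vee)_{U'}$. The stalk at $0$ is $\delta_1^{1/2}\otimes\Omega_{W,V'}(D^1\Theta)$. The quotient of $\delta_1$ by the modular character of $P_V$ is $\nu^{cd}$. Thus it remains to show that the stalk at $y=w\otimes e_{a-2}$ vanishes for $w\neq0$.

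Here $\langle w,w\rangle\neq0$. If $a=2$ we use Lemma~\ref{depth}(i). Let $a>2$. Then $\xi_1=y$ is isotropic, and $\Pi=\Theta[v;\xi_1]$ is a representation of the group $M_1$ of $\V'$. As long as $\xi_{j+1}$ has positive weight, the proof of Lemma~\ref{step} uses only the action of $M_1$. It does not use $N_W$, the depth, or the isotropy of $w$. So it applies to $\Pi$, with $R=U'$. It identifies our stalk, up to a twist, with the coinvariants of
\[
\Theta[v,\xi_1,\dots,\xi_{j-1};\xi_j]\otimes\omega'^\vee
\]
for $U'\cap M_j$, where $\xi_j$ has weight $2$ if $a$ is even, and weight $1$ if $a$ is odd.

If $a$ is even, then $2(j+1)=a$. As in Lemma~\ref{step}, we may restrict the sheaf to $\Sigma_j$. Its vectors differ from $w\otimes e_0$ by terms of positive weight, so they are anisotropic. The flag $v,\xi_1,\dots,\xi_j$ has $j+1$ terms, and all stalks vanish by Lemma~\ref{depth}(i).

If $a$ is odd, then $2(j+1)>a$. By Lemma~\ref{depth}(ii), $\exp(F\,\xi_j\wedge\xi_j)$ acts trivially on the first factor. This group lies in $U'\cap M_j$, and it acts on $\omega'$ by $\psi_f$. That character is non-trivial, because $\langle\xi_j,f\xi_j\rangle=\pm\langle w,w\rangle$. So the coinvariants vanish. \qed

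\begin{thebibliography}{99}

\bibitem{A} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.

\bibitem{BZ} J. Bernstein and A. Zelevinsky, Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field, \emph{Russian Math. Surveys} 31 (1976).

\bibitem{G1} D. Ginzburg, A construction of CAP representations in classical groups, \emph{Int. Math. Res. Not.} (2003).

\bibitem{G2} D. Ginzburg, Endoscopic lifting in classical groups and poles of tensor $L$-functions, \emph{Duke Math. J.} 141 (2008).

\bibitem{G3} D. Ginzburg, Constructing automorphic representations in split classical groups, \emph{Electron. Res. Announc. Math. Sci.} 19 (2012).

\bibitem{GJS} D. Ginzburg, D. Jiang and D. Soudry, On CAP representations for even orthogonal groups I: a correspondence of unramified representations, \emph{Chin. Ann. Math. Ser. B} 36 (2015).

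\bibitem{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem{GS} D. Ginzburg and D. Soudry, Double descent in classical groups, arXiv:2008.02462.

\bibitem{GGS} R. Gomez, D. Gourevitch and S. Sahi, Generalized and degenerate Whittaker models, \emph{Compos. Math.} 153 (2017).

\bibitem{GGKPS} D. Gourevitch, H. Gustafsson, A. Kleinschmidt, D. Persson and S. Sahi, A reduction principle for Fourier coefficients of automorphic forms, \emph{Math. Z.} 300 (2022); arXiv:1811.05966.

\bibitem{H} A. X. Hou, Twisted Jacquet modules and induction from Speh representations, arXiv:2610.12221.

\bibitem{I} T. Ikeda, Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture, \emph{Duke Math. J.} 131 (2006).

\bibitem{JS} H. Jacquet and J. Shalika, The Whittaker models of induced representations, \emph{Pacific J. Math.} 109 (1983).

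\bibitem{J} D. Jiang, Automorphic integral transforms for classical groups I: endoscopy correspondences, \emph{Contemp. Math.} 614 (2014); arXiv:1212.6525.

\bibitem{JLZ} D. Jiang, B. Liu and L. Zhang, Poles of certain residual Eisenstein series of classical groups, \emph{Pacific J. Math.} 264 (2013).

\bibitem{K} S. Kudla, On the local theta-correspondence, \emph{Invent. Math.} 83 (1986).

\bibitem{L} J.-S. Li, Automorphic forms with degenerate Fourier coefficients, \emph{J. Reine Angew. Math.} 490 (1997).

\bibitem{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, 1987.

\bibitem{MW1} C. M\oe glin and J.-L. Waldspurger, Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques, \emph{Math. Z.} 196 (1987).

\bibitem{MW2} C. M\oe glin and J.-L. Waldspurger, Le spectre r\'esiduel de $\GL(n)$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989).

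\bibitem{MW3} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{R} S. Rallis, Langlands' functoriality and the Weil representation, \emph{Amer. J. Math.} 104 (1982).

\bibitem{SW} G. Savin and M. Woodbury, Matching of Hecke operators for exceptional dual pair correspondences, \emph{J. Number Theory} 146 (2015).

\end{thebibliography}

\end{document}
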